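\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gom}{\mathfrak{m}}
\newcommand{\spn}{\mathfrak{sp}\,(2n,\R)}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hcQ}{\widehat{\mathcal{Q}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Qed}{\hfill\qedsymbol\medskip}

\begin{document}

\title{Lie quasi-states and symplectic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Entov and Polterovich proved that for $n\geq 3$ every continuous
Lie quasi-state on $\spn$ is a linear functional plus a multiple of the
Maslov quasi-state. We give a short self-contained proof, which does not use
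Gleason's theorem. It also covers the case $n=2$, which they left open.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Lie quasi-states}

A {\it Lie quasi-state} on a real Lie algebra $\gog$ is a function
$\zeta:\gog\to\R$ whose restriction to each abelian subalgebra is linear.
Following \cite{EP}, write $\hcQ(\gog)$ for the vector space of continuous
Lie quasi-states. It contains the dual space $\gog^*$, and the quotient is
denoted by $\cQ(\gog)$.

The purpose of this note is to give a short proof of the following theorem.

\begin{thm}\label{thm-main}
For every $n\geq 2$ the space $\cQ(\spn)$ is one-dimensional.
\end{thm}

\noindent For $n\geq 3$ this is the main result of Entov and Polterovich
\cite[Theorem 1.1]{EP}. They left the case $n=2$ open, and we know of no
later treatment of it. As explained in \cite{EP}, the theorem fails for
$n=1$, and continuity cannot be weakened to boundedness near zero.

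\medskip

The idea is to study the derivatives $D_X\zeta$, $X\in\spn$, of a smoothed
quasi-state $\zeta$ along the adjoint action. These are again Lie
quasi-states. Fix a symplectic plane $P\subset\R^{2n}$. If $X$ interchanges
$P$ and its symplectic complement, a single identity, formula
\eqref{eq-key} below, shows that $D_X\zeta$ is linear on
$\mathfrak{sp}\,(P)$. Such elements $X$ generate $\spn$, so the same holds
for all $X$. It follows quickly that $\zeta$ differs from a
conjugation-invariant quasi-state by a linear functional.

\subsection{Relation to earlier work}

\noindent{\sc The proof of Entov and Polterovich:} The argument in \cite{EP}
applies Gleason's theorem \cite{Gleason}, in its complex and in its real
version, to families of subspaces of $\spn$. This is the source of the
restriction $n\geq 3$. The resulting quadratic forms are glued together by
solving a system of partial differential equations, and separate results on
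$\mathfrak{gl}\,(n,\R)$ and on Heisenberg algebras complete the proof. Here
all of these steps are replaced by Proposition~\ref{prop-key} and the
parallelogram law.

We do keep two preparatory ideas of \cite[Sections 2.2 and 2.3]{EP}, and
reprove both. One is the reduction to operators of rank at most two, for
which we avoid Williamson's normal forms. The other is smoothening by
convolution. It is credited in \cite{EP} to S.~Alesker and is an instance of
G{\aa}rding's construction of smooth vectors \cite{Garding}.

\medskip
\noindent{\sc Invariant Lie quasi-states:} Lie quasi-states invariant under
the adjoint action were classified in \cite[Section 4]{EP} for compact and
Hermitian Lie algebras, and by Bj\"orklund and Hartnick \cite{BH} for all
reductive ones. We need only an easy special case, which is proved in
Lemma~\ref{lem-inv}.

\medskip
\noindent{\sc Infinitesimal approach to Gleason's theorem:} Differentiating
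an additivity relation along the group is a natural device. For instance,
Montina and Wolf \cite{MW} use generators of rotations to show that the
third derivatives of certain frame functions vanish.

\subsection{The Maslov quasi-state}\label{subsec-maslov}

The generator of $\cQ(\spn)$ is classical. Identify $\R^{2n}$ with $\C^n$,
and let $J$ be the multiplication by $i$. Every real operator $M$ is the sum
of its complex-linear and anti-linear parts
$$M_+=\tfrac12(M-JMJ),\qquad M_-=\tfrac12(M+JMJ).$$
If $M$ is symplectic, $M_+$ is invertible (see Section~\ref{sec-maslov}).
Since $\spn$ is simply connected, there is a unique continuous branch
$\theta(A)$ of $\arg\det_\C\,(e^A)_+$ on $\spn$ with $\theta(0)=0$.

\begin{prop}\label{prop-maslov}
The limit $\zeta_M(A):=\lim_{t\to+\infty}\theta(tA)/t$ exists and defines a
continuous non-linear Lie quasi-state on $\spn$.
\end{prop}

This is the asymptotic Maslov index considered in \cite{EP}. Indeed, if
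$SU$ is the polar decomposition of a symplectic matrix, then
$(SU)_+=\frac12(S+S^{-1})U$, and the complex determinant of this operator
has the same argument as that of $U$. Proposition~\ref{prop-maslov} is known
(cf. \cite{GW,BG,Rawnsley}). For completeness we include a standard proof in
Section~\ref{sec-maslov}.

\subsection{Perspective}

Our argument shows in particular that the derivatives of a smoothed Lie
quasi-state on $\spn$, $n\geq2$, are linear functionals. It would be
interesting to determine which other simple Lie algebras have this property.

\section{Proof of the main theorem}

Throughout, $V=\R^{2n}$ carries the standard symplectic form $\omega$,
$G=Sp\,(2n,\R)$ and $\gog=\spn$. By Proposition~\ref{prop-maslov}, it
suffices to prove that $\dim\cQ(\gog)\leq1$ for $n\geq2$.

\subsection{Preliminaries}

An operator $A$ belongs to $\gog$ exactly when the bilinear form
$\omega(Av,w)$ is symmetric. For $x,y\in V$ define $x\cdot y\in\gog$ by
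$$(x\cdot y)(v)=\omega(x,v)\,y+\omega(y,v)\,x,$$
and call $x^2:=x\cdot x$ the {\it square} of $x$. This product identifies
$\gog$ with the symmetric square of $V$. In particular, squares span $\gog$,
and every quadratic form on $V$ can be written as $x\mapsto\ell(x^2)$ with
$\ell\in\gog^*$. For $A\in\gog$ and $h\in G$,
\begin{equation}\label{eq-action}
[A,x\cdot y]=Ax\cdot y+x\cdot Ay,\qquad h(x\cdot y)h^{-1}=hx\cdot hy.
\end{equation}

Let $W\subset V$ be a symplectic subspace and $W^\perp$ its
$\omega$-orthogonal complement. Put
$$\gog_W:=\Span\{x^2:\ x\in W\}=\{A\in\gog:\ A|_{W^\perp}=0\}
\cong\mathfrak{sp}\,(W).$$
The subalgebras $\gog_W$ and $\gog_{W^\perp}$ commute. A {\it plane} will
always mean a two-dimensional symplectic subspace $P$. In this case $\gog_P$
is the algebra of traceless operators on $P$, and each $A\in\gog_P$
satisfies $A^2=-\det(A|_P)$ on $P$.

\subsection{Reduction to planes}

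\begin{lemma}\label{lem-planes}
If $\zeta\in\hcQ(\gog)$ vanishes on $\gog_P$ for every plane $P$, then
$\zeta=0$.
\end{lemma}

\begin{proof}
Suppose first that $A\in\gog$ is non-zero and $A^2$ is diagonalizable over
$\R$. The eigenspaces of $A^2$ are mutually orthogonal for the non-zero
symmetric form $\omega(Av,w)$. Hence some eigenvector $x$ of $A^2$ satisfies
$\omega(Ax,x)\neq0$, and $P=\Span(x,Ax)$ is an $A$-invariant plane.
Repeating the argument in the invariant subspace $P^\perp$, we write
$A=\sum A_j$, where $A_j\in\gog_{P_j}$ and the planes $P_j$ are mutually
$\omega$-orthogonal. The $A_j$ commute, so $\zeta(A)=0$.

Now let $A\in\gog$ be diagonalizable over $\C$. Write $A=H+E$, where $H$ and
$E$ act on the $\lambda$-eigenspace of $A$ by $\operatorname{Re}\lambda$ and
$i\operatorname{Im}\lambda$, respectively. These operators are real and
commute. They lie in $\gog$, because $\omega$ pairs the $\lambda$-eigenspace
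only with the $(-\lambda)$-eigenspace. Since $H^2$ and $E^2$ are
diagonalizable over $\R$, we get $\zeta(A)=\zeta(H)+\zeta(E)=0$.

Finally, such elements $A$ are dense in $\gog$, since the discriminant of
the characteristic polynomial is a non-zero polynomial on $\gog$.
\end{proof}

Denote by $\cI\subset\hcQ(\gog)$ the subspace of quasi-states invariant
under conjugation by $G$.

\begin{lemma}\label{lem-inv}
$\dim\cI\leq1$.
\end{lemma}

\begin{proof}
Fix $e,f\in V$ with $\omega(e,f)=1$. We show that if $\eta\in\cI$ and
$\eta(e^2+f^2)=0$, then $\eta=0$. The group $G$ acts transitively on the
pairs $(x,y)$ with $\omega(x,y)=1$. So $\eta(x^2+y^2)=0$ for each such pair.
Also $x\cdot y$ is conjugate to $y\cdot(-x)=-x\cdot y$, so
$\eta(x\cdot y)=0$. By the classification of real binary quadratic forms,
multiples of these two kinds of elements are dense in every $\gog_P$. Now
apply Lemma~\ref{lem-planes}.
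\end{proof}

\subsection{Smoothening and differentiating Lie quasi-states}

For a function $\zeta$ on $\gog$ and $X,A\in\gog$ put, whenever the
derivative exists,
$$(D_X\zeta)(A):=\frac{d}{dt}\Big|_{t=0}\zeta(e^{-tX}Ae^{tX}).$$
Clearly,
\begin{equation}\label{eq-vanish}
[X,A]=0\ \Longrightarrow\ (D_X\zeta)(A)=0.
\end{equation}

Fix a right Haar measure on $G$. Given $\zeta\in\hcQ(\gog)$ and
$\varphi\in C^\infty_c(G)$, set
$$\zeta_\varphi(A):=\int_G\zeta(gAg^{-1})\,\varphi(g)\,dg.$$
This is again a continuous Lie quasi-state. Let $\cS\subset\hcQ(\gog)$ be
the linear span of all the functions $\zeta_\varphi$.

\begin{lemma}\label{lem-smooth}
Every element of $\hcQ(\gog)$ is a pointwise limit of elements of $\cS$. The
operators $D_X$ map $\cS$ to itself, depend linearly on $X$, and satisfy
$D_{[X,Y]}=D_XD_Y-D_YD_X$ on $\cS$.
\end{lemma}

\begin{proof}
For the first claim take $\varphi\geq0$ of integral $1$, with support
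shrinking to the identity. For the rest, a change of variable gives
$$\zeta_\varphi(h^{-1}Ah)=\int_G\zeta(gAg^{-1})\,\varphi(gh)\,dg.$$
Hence $D_X\zeta_\varphi=\zeta_{X\varphi}$, where $X$ acts on $\varphi$ as a
left-invariant vector field.
\end{proof}

The heart of the matter is the next proposition, which is proved in
Section~\ref{subsec-key}.

\begin{prop}\label{prop-key}
Let $n\geq2$. For every $\zeta\in\cS$, every $X\in\gog$ and every plane $P$,
the function $D_X\zeta$ is linear on $\gog_P$.
\end{prop}

\noindent{\bf Deducing Theorem~\ref{thm-main} from
Proposition~\ref{prop-key}:} Let $\zeta\in\cS$. We claim that
$q(x):=\zeta(x^2)$ is a quadratic form on $V$.

Take $x,y\in V$ with $\omega(x,y)\neq0$, put $P=\Span(x,y)$, and define
$R\in\gog_P$ by $Rx=y$, $Ry=-x$. The vectors
$$x_t=e^{-tR}x=x\cos t-y\sin t,\qquad y_t=e^{-tR}y=x\sin t+y\cos t$$
satisfy $x_t^2+y_t^2=x^2+y^2$, and this element commutes with $R$ by
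\eqref{eq-action}. By Proposition~\ref{prop-key} and \eqref{eq-vanish},
$$\frac{d}{dt}\big(q(x_t)+q(y_t)\big)
=(D_R\zeta)(x_t^2)+(D_R\zeta)(y_t^2)=(D_R\zeta)(x^2+y^2)=0.$$
Comparing $t=0$ with $t=\pi/4$, and using $q(cx)=c^2q(x)$, we obtain the
parallelogram law
$$q(x+y)+q(x-y)=2q(x)+2q(y).$$
By continuity it holds for all $x,y\in V$. The claim now follows by the
argument of Jordan and von Neumann \cite{JvN}. Namely, the symmetric
function $\beta(x,z)=\frac14\big(q(x+z)-q(x-z)\big)$ satisfies
$\beta(x+y,z)+\beta(x-y,z)=2\beta(x,z)$ and $\beta(0,z)=0$. Being
continuous, it is bilinear, and $q(x)=\beta(x,x)$.

Thus there is $\ell\in\gog^*$ such that $\eta:=\zeta-\ell$ vanishes on all
squares. Let $X\in\gog$. Conjugates of squares are squares, so $D_X\eta$
vanishes on squares as well. On the other hand, $D_X\ell$ is linear, so
$D_X\eta=D_X\zeta-D_X\ell$ is a continuous Lie quasi-state which is linear
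on each $\gog_P$. Therefore it vanishes on each $\gog_P$, and $D_X\eta=0$ by
Lemma~\ref{lem-planes}. As $G$ is connected, $\eta\in\cI$.

We have shown that $\cS\subset\gog^*+\cI$. The latter space is
finite-dimensional by Lemma~\ref{lem-inv}, hence closed under pointwise
limits. Lemma~\ref{lem-smooth} yields $\hcQ(\gog)=\gog^*+\cI$, and so
$\dim\cQ(\gog)\leq1$. \Qed

\subsection{Proof of Proposition~\ref{prop-key}}\label{subsec-key}

Fix a plane $P$ and put
$$\gom:=\Span\{x\cdot u:\ x\in P,\ u\in P^\perp\},\qquad\text{so that}\qquad
\gog=\gog_P+\gom+\gog_{P^\perp}.$$

\medskip
\noindent{\bf 1) An identity for $X\in\gom$.} Let $\sigma=\pm1$. Fix
$B\in\gog_{P^\perp}$ with $B^2=\sigma$ on $P^\perp$. For instance, put
$Be_j=f_j$ and $Bf_j=\sigma e_j$ in a Darboux basis of $P^\perp$. We claim
that for every $A\in\gog_P$ with $A^2=\sigma$ on $P$, and every $X\in\gom$,
\begin{equation}\label{eq-key}
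(D_X\zeta)(A)=\sigma\,\big(D_{[A,[B,X]]}\,\zeta\big)(B).
\end{equation}

By \eqref{eq-action}, the operators $a=[A,\,\cdot\,]$ and $b=[B,\,\cdot\,]$
act on $\gom$ by
$$a(x\cdot u)=Ax\cdot u,\qquad b(x\cdot u)=x\cdot Bu.$$
They commute and satisfy $a^2=b^2=\sigma$, so $T:=\sigma ab$ is an
involution of $\gom$. Both sides of \eqref{eq-key} are linear in $X$, so we
may assume that $TX=\varepsilon X$ with $\varepsilon=\pm1$. Applying $a$ to
this equality gives $bX=\varepsilon aX$. In other words, $X$ commutes with
$B-\varepsilon A$. Since $D_X\zeta$ is a Lie quasi-state and $[A,B]=0$,
formula \eqref{eq-vanish} gives
$$0=(D_X\zeta)(B-\varepsilon A)=(D_X\zeta)(B)-\varepsilon\,(D_X\zeta)(A).$$
Thus $(D_X\zeta)(A)=\varepsilon\,(D_X\zeta)(B)=(D_{TX}\zeta)(B)$, which is
\eqref{eq-key}.

\medskip
\noindent{\bf 2) Linearity for $X\in\gom$.} With $X$ and $B$ fixed, the
right-hand side of \eqref{eq-key} makes sense for all $A\in\gog_P$ and is a
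linear functional $\ell_\sigma(A)$. By homogeneity, $D_X\zeta=\ell_{1}$ on
the cone $\{\det(A|_P)<0\}$, and $D_X\zeta=\ell_{-1}$ on the cone
$\{\det(A|_P)>0\}$. The common boundary of these cones is
$\{\det(A|_P)=0\}$, and there $\ell_1=D_X\zeta=\ell_{-1}$ by continuity.
This boundary contains the squares $x^2$, $x\in P$, which span $\gog_P$.
Hence $\ell_1=\ell_{-1}$, and $D_X\zeta$ is linear on $\gog_P$.

\medskip
\noindent{\bf 3) Linearity for all $X$.} Let $Y,Z\in\gom$. Step 2 applies to
every element of $\cS$, in particular to $D_Y\zeta$ and $D_Z\zeta$.
Therefore
$$D_{[Y,Z]}\zeta=D_Y(D_Z\zeta)-D_Z(D_Y\zeta)$$
is linear on $\gog_P$. It remains to check that $\gom$ and $[\gom,\gom]$
span $\gog$. For $x,y\in P$ and $u,v\in P^\perp$, formula \eqref{eq-action}
gives
$$[x\cdot u,\,x\cdot v]=\omega(u,v)\,x^2,\qquad
[x\cdot u,\,y\cdot u]=\omega(x,y)\,u^2.$$
Since $n\geq2$, the form $\omega$ is non-zero on $P^\perp$ as well as on
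$P$. So $[\gom,\gom]$ contains both $\gog_P$ and $\gog_{P^\perp}$, as
required. \Qed

\section{Existence of the Maslov quasi-state}\label{sec-maslov}

\noindent{\bf Proof of Proposition~\ref{prop-maslov}:} Write
$\omega(v,w)=(Jv,w)$, where $(\cdot,\cdot)$ is the Euclidean inner product.
For $g\in G$ and $v\in V$,
$$|g_+v|^2-|g_-v|^2=(gv,-JgJv)=\omega(gv,gJv)=|v|^2.$$
So $g_+$ is invertible and $\|g_-g_+^{-1}\|<1$. The same inequality for the
symplectic matrix $g^T$ gives $\|g_+^{-1}g_-\|<1$. Consequently, for
$g,h\in G$,
$$(gh)_+=g_+h_++g_-h_-=g_+(1+K)h_+,\qquad K=g_+^{-1}g_-h_-h_+^{-1},$$
where $K$ is complex-linear and $\|K\|<1$. The eigenvalues of $1+K$ lie in
the open right half-plane. The sum $c(g,h)$ of their principal arguments is
thus a continuous function on $G\times G$, with $|c|\leq n\pi/2$ and
$c(1,1)=0$.

Let $[A,B]=0$. Then $\theta(tA+tB)-\theta(tA)-\theta(tB)$ and
$c(e^{tA},e^{tB})$ are continuous in $t$, congruent modulo $2\pi$, and zero
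at $t=0$. Hence they are equal, and
$$|\theta(A+B)-\theta(A)-\theta(B)|\leq n\pi/2.$$
Taking $B=A$, we see that the functions $2^{-k}\theta(2^kA)$ converge
uniformly on $\gog$ to a continuous function $\zeta_M$ with
$|\zeta_M-\theta|\leq n\pi/2$. This function is additive on commuting pairs,
and so, by continuity, linear on abelian subalgebras. In particular,
$\theta(tA)/t\to\zeta_M(A)$ as $t\to+\infty$.

It remains to see that $\zeta_M$ is not linear. If $N=x^2$ with $x\in V$,
then $e^{tN}=1+tN$. So $\det_\C\,(e^{tN})_+$ is a polynomial in $t$ without
real zeros, and its argument stays bounded. Thus $\zeta_M$ vanishes on
squares, which span $\gog$. However, $\theta(tJ)=nt$, so $\zeta_M(J)=n\neq0$.
\Qed

\end{document}
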